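\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{The Equality Case of Ros's Inequality\\ for $P$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{propn}{Proposition}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\OP}{\mathbb{OP}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1:}}
\newcommand{\eop}{\hfill$\Box$\medskip}
\begin{document}
\maketitle

\begin{abstract}
Ros showed that $\lambda_1\geq\frac13(2l+n+2)$ on an $n$-manifold with Ricci curvature at least $l$ whose geodesics are all $2\pi$-periodic. We determine every case of equality: they are the compact rank one symmetric spaces and an explicit list of their quotients. This removes the hypothesis on saddle points from a theorem of Ranjan and Santhanam. We deduce it from a theorem of Obata type which assumes nothing about curvature, closed geodesics or eigenvalues. Namely, we classify the complete Riemannian manifolds carrying one non-constant function that satisfies $f'''+f'=0$ along all unit speed geodesics.
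\end{abstract}
\footnotetext{2020 Mathematics Subject Classification: 53C22, 53C24, 53C35, 58J50.}

\section{Introduction}
Throughout, $(M,g)$ is a smooth, connected, complete Riemannian manifold of dimension $n\geq2$, and $\gamma_u$ is the geodesic with initial vector $u$ in the unit tangent bundle $UM$. For compact $M$ we write $\lambda_1<\lambda_2<\cdots$ for the distinct positive eigenvalues of $\Delta=-\mathrm{Tr}\,\nabla^2$.

A sharp bound for $\lambda_1$ calls for a list of the manifolds that attain it. The classical instance is the bound $\lambda_1\geq\frac n{n-1}l$ of Lichnerowicz \cite{L} for $Ric_M\geq l>0$, which by Obata \cite{MO} is attained on round spheres alone. Call $M$ a {\it $P_{2\pi}$-manifold} if $2\pi$ is a period, not necessarily the least one, of every $\gamma_u$. Ros \cite{AR} found that {\it a $P_{2\pi}$-manifold with $Ric_M\geq l$ has $\lambda_1\geq\frac13(2l+n+2)$, and in the case of equality its first eigenfunctions satisfy}
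\begin{equation}\label{main}
f(\gamma_u(t))=A_u\cos t+B_u\sin t+C_u\qquad\mbox{for all }u\in UM.
\end{equation}
Every compact rank one symmetric space (CROSS) attains this bound.

The converse was taken up by Ranjan and Santhanam \cite{RS1}. They showed that equality forces $\lambda_1$, $l$ and the rational cohomology ring to be those of a CROSS. When that CROSS is a sphere or a real projective space, they obtained constant curvature. For the complex, quaternionic and Cayley types they obtained the symmetric metric under the further assumption that some first eigenfunction has no saddle points.

We settle the equality case with no further assumption. Let $S^n(c)$ be the sphere of curvature $c$, and consider the following Einstein manifolds.
\begin{itemize}
\item[(a)] $S^n(1)$.
\item[(b)] $\CP^m$, $\HP^m$ ($m\geq2$) and $\OP^2$, with the symmetric metric of sectional curvature $\frac14\leq K\leq1$.
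\item[(c)] The quotient of $\CP^{2j+1}$ ($j\geq1$), with the metric in (b), by the involution $\tau[z_0:\dots:z_{2j+1}]=[-\bar z_1:\bar z_0:\dots:-\bar z_{2j+1}:\bar z_{2j}]$.
\item[(d)] $S^n(\frac14)/\Gamma$, where the finite, possibly trivial, group $\Gamma\subset O(n+1)$ acts freely on the sphere and reducibly on $\R^{n+1}$.
\end{itemize}

\begin{theorem}
Let $(M,g)$ be a $P_{2\pi}$-manifold of dimension $n\geq2$.
\begin{enumerate}
\item Suppose $Ric_M\geq l$. Then $\lambda_1=\frac13(2l+n+2)$ if and only if $M$ is isometric to a space in (a), (b), (c), or in (d) with $-Id\in\Gamma$, and $l$ is its Einstein constant.
\item The spaces in part 1 whose geodesics all have least period $2\pi$ are exactly the CROSSes of diameter $\pi$.
\item For an eigenfunction $f$ with eigenvalue $\lambda>0$ put
$$l(f)=\int_M Ric_M(\nabla f,\nabla f)\Big/\int_M|\nabla f|^2 .$$
Then $\lambda\geq\frac13(2l(f)+n+2)$. If equality holds for one such $f$, then $M$ is one of the spaces in part 1 and $\lambda=\lambda_1$.
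\end{enumerate}
\end{theorem}

Theorem 1 rests on the next result, in which the Ricci bound, the periodicity of the geodesics and the eigenvalue equation are all dropped.

\begin{theorem}
A complete Riemannian manifold of dimension $n\geq2$ carries a non-constant smooth function satisfying (\ref{main}) if and only if it is isometric to one of the spaces (a)--(d).
\end{theorem}

Condition (\ref{main}) says that $\nabla^3f(u,u,u)+df(u)=0$ on $UM$, that is, $\nabla^2f+fg$ is a Killing tensor. After scaling, it follows from Obata's equation $\nabla^2f=-fg$, from the third order equation of Gallot \cite{Ga} and Tanno \cite{T}, and from the K\"ahler analogue of the latter \cite{T}. Those equations prescribe the whole of $\nabla^2f$ or $\nabla^3f$, whereas (\ref{main}) prescribes only the symmetric part of $\nabla^3f$. Another characterization of the CROSSes, in \cite{RS2}, prescribes the eigenvalues of $\nabla^2f$ and assumes that the geodesics through one point are closed. The quotients in (c) and (d) are those of the diameter rigidity theorem of Gromoll, Grove and Wilking \cite{GG,Wi}, but here no bound on the sectional curvature is given. A proof of the Blaschke conjecture has recently been posted \cite{OA}. We do not use it, and the spaces in (c), for instance, are not Blaschke manifolds.

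The proof has three steps. First, the solutions of (\ref{main}) are closed under a natural product, and repeated squaring turns any non-constant solution into one without saddle points. Second, such a solution expresses the metric through two Poisson commuting Hamiltonians, which we identify by comparing the periods of their flows. Third, we construct a solution whose minimum set is a point and read off the metric in polar coordinates.

Some ingredients are borrowed. The passage to the cone over $M$ is Gallot's \cite{Ga}. On a round sphere our product is the Jordan product of quadratic forms, used for foliations by Mendes and Radeschi \cite{MR}. Lemma 1 is an instance of the theory of transnormal functions \cite{Wa}, and is close to Theorem 3 of \cite{RS1}. The route from two dual submanifolds through a Hopf fibration to an isometry follows \cite{GG,RS1,RS2}. Standard facts on closed geodesics and on the CROSSes are in \cite{BE,Wo}.

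\section{Preliminaries}
In this section and the next we replace $g$ by $g/4$, so that curvatures are multiplied by $4$. Condition (\ref{main}) then reads $(f\circ\gamma_u)'''+4(f\circ\gamma_u)'=0$, or equivalently
\begin{equation}\label{jet}
f(\gamma_u(t))=f(x)+\tfrac12df(u)\sin2t+\tfrac12\nabla^2f(u,u)\sin^2t,\qquad u\in U_xM .
\end{equation}

\pf{Definition} Let $\E=\E(M)$ be the vector space of smooth functions satisfying (\ref{jet}) for all $u\in UM$. Put
$$f*h=fh+\tfrac14\langle\nabla f,\nabla h\rangle .$$
An {\it idempotent} is a non-constant $e\in\E$ with $e*e=e$, that is,
\begin{equation}\label{idem}
|\nabla e|^2=4e(1-e).
\end{equation}
An idempotent $e$ takes its values in $[0,1]$ and has no critical value in $(0,1)$. The function $1-e$ is again an idempotent.

\begin{theorem}
Let $(M,g)$ be complete.
\begin{enumerate}
\item $\dim\E\leq\frac12(n+1)(n+2)$, and each $f\in\E$ has a maximum and a minimum.
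\item If $f,h\in\E$, then $f*h\in\E$.
\item If $f\in\E$ has minimum $0$ and maximum $1$, there is an idempotent $e$ with $e^{-1}(1)=f^{-1}(1)$.
\end{enumerate}
\end{theorem}

\pf{Proof of 1} Fix $x\in M$. Every point lies on a geodesic from $x$. By (\ref{jet}), $f$ is therefore determined by its $2$-jet at $x$, and it takes all its values on the compact ball of radius $\pi$ about $x$.

\pf{Proof of 2} Let $\widehat M=(0,\infty)\times M$ be the cone, with metric $d\rho^2+\rho^2g$, and put $\hat f=\rho^2f$. On $T^*\widehat M$ let $X=\{\,\cdot\,,\widehat H\}$ be the geodesic vector field, where $\widehat H$ is half the squared norm and $\{\,,\}$ is the Poisson bracket. We claim that
\begin{equation}\label{cone}
f\in\E\quad\Longleftrightarrow\quad X^3\hat f=0 .
\end{equation}
Each geodesic of $\widehat M$ lies in one of the totally geodesic surfaces $(\rho,\theta)\mapsto(\rho,\gamma_u(\theta))$, whose metric $d\rho^2+\rho^2d\theta^2$ is flat. If $f\in\E$, then $\hat f$ is a quadratic form in $\rho\cos\theta$ and $\rho\sin\theta$ on this surface, so $X^3\hat f=0$. Conversely, suppose $X^3\hat f=0$. The line $\rho\cos\theta=1$ has arc length parameter $\tan\theta$, so
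$$f(\gamma_u(\theta))=\cos^2\theta\,(a+b\tan\theta+c\tan^2\theta),\qquad|\theta|<\pi/2 .$$
The differential equation thus holds at $\theta=0$ for every $u$. This proves (\ref{cone}).

Now let $f,h\in\E$. By the Jacobi identity, $X$ is a derivation of the Poisson bracket. Since $\hat f$ and $\hat h$ are functions on the base, $\{\hat f,\hat h\}=0$. All but one of the terms in each of the following Leibniz expansions vanish by (\ref{cone}):
\begin{align*}
0=X^4\{\hat f,\hat h\}&=\sum_{i=0}^4\binom4i\{X^i\hat f,X^{4-i}\hat h\}=6\{X^2\hat f,X^2\hat h\},\\
X^3\{\hat f,X\hat h\}&=\sum_{i=0}^3\binom3i\{X^i\hat f,X^{4-i}\hat h\}=3\{X^2\hat f,X^2\hat h\}.
\end{align*}
Hence $X^3\{\hat f,X\hat h\}=0$. But $\{\hat f,X\hat h\}=\langle\nabla\hat f,\nabla\hat h\rangle=4\rho^2(f*h)$. So $f*h\in\E$, again by (\ref{cone}).

\pf{Proof of 3} Along a unit speed geodesic $f$ has the form $\psi(t)=C+R\cos(2t-t_0)$ with $0\leq C-R\leq C+R\leq1$. Therefore
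$$\tfrac14(\psi')^2=(\psi-C+R)(C+R-\psi)\leq\psi(1-\psi).$$
Taking the geodesic in the direction of $\nabla f$, we get $f^2\leq f*f\leq f$.

Define $f_0=f$ and $f_{j+1}=f_j*f_j$. By induction these functions lie in $\E$, take values in $[0,1]$, decrease with $j$, and agree with $f$ wherever $f$ is $0$ or $1$. Let $e$ be their pointwise limit. It takes the values $0$ and $1$, and $e^{-1}(1)=f^{-1}(1)$. As $\E$ has finite dimension, evaluation at a suitable finite set is injective on $\E$. Hence $e\in\E$ and $f_j\to e$ in $\E$. The bilinear map $*$ is continuous, so $e*e=e$.\eop

\subsection{The metric determined by an idempotent}
Fix an idempotent $e$ and write $e=\sin^2r$ with $0\leq r\leq\pi/2$. Put
$$D_0=e^{-1}(0),\qquad D_1=e^{-1}(1),\qquad M^\circ=M\setminus(D_0\cup D_1).$$
On the non-empty open set $M^\circ$ the function $r$ is smooth, and $|\nabla r|=1$ by (\ref{idem}). Replacing $e$ by $1-e$ exchanges the indices $0$ and $1$ and replaces $r$ by $\frac\pi2-r$. For the moment we allow the components of a submanifold to have different dimensions.

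\begin{lemma}
$D_0$ and $D_1$ are non-empty closed submanifolds of positive codimension. The exponential map is a diffeomorphism from the open disc bundle of radius $\pi/2$ in the normal bundle $\nu D_0$ onto $M\setminus D_1$, and $r(\exp v)=|v|$ there. The same holds with $D_0$ and $D_1$ exchanged and $\frac\pi2-r$ in place of $r$.
\end{lemma}

\pf{Proof} Let $x\in D_0$ and $B=\frac12\nabla^2e(x)$. By (\ref{jet}), $e(\gamma_u(t))=\langle Bu,u\rangle\sin^2t$ for $u\in U_xM$. In particular $B\neq0$. The second order terms of (\ref{idem}) at $x$ give $B^2=B$. Hence near $x$ the set $D_0$ is the image under $\exp_x$ of a neighbourhood of $0$ in $\ker B$, and $B$ is the orthogonal projection onto its normal space.

If $u$ is a unit normal vector, then $r(\gamma_u(t))=t$ on $[0,\frac\pi2]$, so $\gamma_u$ is an integral curve of $\nabla r$ on $(0,\frac\pi2)$. Conversely, let $z\in M^\circ$ and let $\gamma$ be the geodesic with $\gamma'(r(z))=\nabla r(z)$. Since $|\nabla r|=1$, it is locally an integral curve of $\nabla r$. Thus $e(\gamma(t))=\sin^2t$ near $t=r(z)$, and then for all $t$ because $e\in\E$. So $\gamma(0)\in D_0$ and $\gamma'(0)$ is normal to $D_0$.

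The map $z\mapsto r(z)\gamma'(0)$ is a smooth inverse of $\exp$ over $M^\circ$. Along the zero section $\exp$ is the identity and a local diffeomorphism. This proves the assertions for $D_0$, and those for $D_1$ follow by symmetry.\eop

In particular $M^\circ$ is dense. Let $N=r^{-1}(\pi/4)$. The flow of $\nabla r$ gives
$$M^\circ=(0,\pi/2)\times N,\qquad g=dr^2+g_r .$$
By lemma 1, $N$ is identified with the unit normal bundle of $D_0$ and also with that of $D_1$. Let $\phi_i:N\to D_i$ be the projections and $V_i=\ker d\phi_i$. For $x\in D_i$, the fibre $\Sigma_x=\phi_i^{-1}(x)$ is the unit sphere of $\nu_xD_i$, and {\it we always give it the round metric of that unit sphere}. Using these metrics, define functions on $T^*N$ by
$$Q_i(\xi)=\big|\,\xi|_{V_i}\big|^2,\qquad i=0,1 .$$
Each $Q_i$ is a non-negative quadratic form. Its kernel $Z_i$ is the annihilator of $V_i$, and consists of the covectors $\phi_i^*\eta$ with $\eta\in T^*D_i$.

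In coordinates adapted to $\phi_i$, the function $Q_i$ does not involve the momenta of the base coordinates. So the flow of the Hamiltonian $\frac12Q_i$ keeps the base coordinates fixed, is the geodesic flow in the fibre coordinates and their momenta, and gives the remaining momenta by quadrature. Thus:
\begin{itemize}
\item[(F)] The flow of $\frac12Q_i$ is complete. If $Q_i(\xi)\neq0$, the orbit of $\xi$ projects to a great circle of a fibre of $\phi_i$. This circle has speed $\sqrt{Q_i(\xi)}$, and its initial velocity is the vector of $V_i$ dual to $\xi|_{V_i}$.
\end{itemize}

\begin{lemma}
Let $G_r$ be the quadratic form on $T^*N$ dual to $g_r$. Then
\begin{enumerate}
\item $\displaystyle G_r=\frac{Q_0}{\sin^2r}+\frac{Q_1}{\cos^2r}$ and $\{Q_0,Q_1\}=0$.
\item $Q_1(\phi_0^*\eta)=|\eta|^2$ for $\eta\in T^*D_0$, and $Q_0(\phi_1^*\zeta)=|\zeta|^2$ for $\zeta\in T^*D_1$.
\end{enumerate}
\end{lemma}

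\pf{Proof} Let $p$ be the momentum of $r$, write $G=G_r$, and let a prime denote $\partial/\partial r$. The geodesic vector field $Y$ of $M^\circ$ has Hamiltonian $H=\frac12(p^2+G)$, so $Yr=p$ and $Yp=-\frac12G'$. By homogeneity, $e\in\E$ gives $Y^3e+8H\,Ye=0$. Hence $I=Y^2e+4H(2e-1)$ satisfies $YI=0$. We have
$$Y^2e=2p^2\cos2r-\tfrac12G'\sin2r,\qquad 4H(2e-1)=-2(p^2+G)\cos2r,$$
and so
\begin{equation}\label{I}
I=-\tfrac12G'\sin2r-2G\cos2r=-\frac{(G\sin^22r)'}{2\sin2r}.
\end{equation}
This does not depend on $p$. Therefore $0=YI=pI'+\frac12\{I,G\}$, with the bracket of $T^*N$. As $p$ is arbitrary, $I'=0$ and $\{I,G\}=0$.

Integrating (\ref{I}) gives $G\sin^22r=I\cos2r+I_1$, with $I_1$ independent of $r$. Put $R_0=\frac14(I_1+I)$ and $R_1=\frac14(I_1-I)$. Then
$$G=\frac{R_0}{\sin^2r}+\frac{R_1}{\cos^2r},\qquad
0=\{I,G\}=\frac{2\{R_0,R_1\}}{\sin^2r\cos^2r}.$$

It remains to identify $R_0$ and $R_1$. Let $z\in N$ correspond to the unit normal $u$ at $x\in D_0$. Choose an orthonormal basis $v_a$ of $T_z\Sigma_x$, and vectors $w_b\in T_zN$ whose images under $d\phi_0$ form an orthonormal basis of $T_xD_0$. In the product $(0,\frac\pi2)\times N$ these vectors define Jacobi fields along $\gamma_u$. As $r\to0$, the field $v_a/r$ tends to $v_a\in\nu_xD_0$ and the field $w_b$ tends to $d\phi_0(w_b)$. So the Gram matrix of the basis $(v_a/r,w_b)$ for $g_r$ tends to the identity, and
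$$G_r(\xi)=(1+o(1))\Big(r^{-2}\sum_a\xi(v_a)^2+\sum_b\xi(w_b)^2\Big).$$
Multiplying by $r^2$ we find $R_0=Q_0$. Taking $\xi=\phi_0^*\eta$ we then find $R_1(\phi_0^*\eta)=|\eta|^2$. The same argument at $r=\pi/2$ gives $R_1=Q_1$ and $R_0(\phi_1^*\zeta)=|\zeta|^2$.\eop

Part 2 of the lemma says that the restrictions
\begin{equation}\label{sub}
\phi_0:\Sigma_y\to D_0\quad(y\in D_1),\qquad\phi_1:\Sigma_x\to D_1\quad(x\in D_0)
\end{equation}
are Riemannian submersions. Their images are open and compact, and they cover $D_0$ and $D_1$. Hence every component of $D_0$, of $D_1$ and of $N$ is compact. The vertical space of both submersions is $W=V_0\cap V_1$. Put $k=\dim W+1$. This number is constant on each component of $N$, and for the corresponding components of $D_0$ and $D_1$ we have
\begin{equation}\label{codim}
\mathrm{codim}\,D_1=\dim V_1+1=\dim D_0+k .
\end{equation}

\subsection{Comparison of the two flows}
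The form $Q_0+Q_1=\frac12G_{\pi/4}$ is positive definite, and we use it as the inner product on $T^*N$. Write $Q_1(\xi)=\langle T\xi,\xi\rangle$ with $T$ self-adjoint. Then $0\leq T\leq1$, $\ker T=Z_1$ and $\ker(1-T)=Z_0$. Let $L=(Z_0\oplus Z_1)^\perp$. This is a smooth $T$-invariant bundle of rank $k-1$, on which the eigenvalues of $T$ lie in $(0,1)$. The decomposition $T^*N=Z_0\oplus Z_1\oplus L$ is orthogonal for both $Q_0$ and $Q_1$.

\begin{propn}
Suppose that $k\geq2$ on some component of $N$.
\begin{enumerate}
\item $N$, $D_0$ and $D_1$ are compact and connected.
\item $Q_0=Q_1$ on $L$.
\item For $x\in D_0$ and $y\in D_1$, each component of $\Sigma_x\cap\Sigma_y$ is a great $(k-1)$-sphere both in $\Sigma_x$ and in $\Sigma_y$.
\end{enumerate}
\end{propn}

\pf{Proof of 1} Let $N'$ be the given component. The fibres of $\phi_0$ and $\phi_1$ that meet $N'$ are spheres of dimension at least $k-1\geq1$, so they lie in $N'$. Thus $N'$ is the whole unit normal bundle of a component of $D_0$, and also of a component of $D_1$. The union of the normal geodesic segments $0\leq r\leq\frac\pi2$ through $N'$ is compact. By lemma 1 it is the union of two open disc bundles, so it is also open. Hence it is $M$, and $N=N'$.

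\pf{Proof of 2} Let $a$ be the minimum over $N$ of the least eigenvalue of $T|_L$. By compactness it is attained, so $0<a<1$. Let $\xi\in L$ be any unit covector with $T\xi=a\xi$. We claim that $\xi$ is a critical point of the function
$$\Phi=Q_1-a(Q_0+Q_1)=(1-a)Q_1-aQ_0$$
on $T^*N$. On the total space of the subbundle $Z_0\oplus L$ we have $\Phi\geq0$, and $\Phi(\xi)=0$. So $d\Phi_\xi$ vanishes on the tangent space of this subbundle. It also vanishes along the fibre of $T^*N$, because $(T-a)\xi=0$. These two spaces span the tangent space of $T^*N$ at $\xi$, which proves the claim.

Let $X_i$ be the Hamiltonian vector field of $\frac12Q_i$, and let $\xi(t)$ be the orbit of $\xi$ under $X_0$. Since $\{Q_0,Q_1\}=0$, the flow of $X_0$ preserves $\Phi$. Hence every $\xi(t)$ is a critical point of $\Phi$, and $(1-a)X_1=aX_0$ along this orbit. It follows that $\xi(\frac a{1-a}t)$ is the orbit of $\xi$ under $X_1$.

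Let $c(t)$ be the projection of $\xi(t)$ to $N$. We have $Q_0(\xi)=1-a$ and $Q_1(\xi)=a$. By (F), the curve $c(t)$ has least period $2\pi/\sqrt{1-a}$, and the curve $c(\frac a{1-a}t)$ has least period $2\pi/\sqrt a$. Therefore
$$\frac{1-a}a\cdot\frac{2\pi}{\sqrt{1-a}}=\frac{2\pi}{\sqrt a},$$
which gives $a=\frac12$. Thus $T\geq\frac12$ on $L$. Exchanging the indices $0$ and $1$ replaces $T$ by $1-T$, so $T\leq\frac12$ on $L$ as well.

\pf{Proof of 3} Let $z\in\Sigma_x\cap\Sigma_y$. For $\xi\in L_z$ the two linear forms $Q_0(\xi,\cdot)$ and $Q_1(\xi,\cdot)$ on $T_z^*N$ coincide, so they define a vector of $V_0\cap V_1=W$. The resulting map $L_z\to W_z$ is injective, and is onto by dimension.

Since $T=\frac12$ on $L$, the preceding argument applies to every unit $\xi\in L_z$ and shows that its orbits under $X_0$ and $X_1$ coincide. By (F), each direction of $W_z$ is therefore tangent to a curve that is a great circle in both $\Sigma_x$ and $\Sigma_y$. These circles fill a common great $(k-1)$-sphere. Now $\Sigma_x\cap\Sigma_y$ is a $(k-1)$-manifold, being a fibre of (\ref{sub}), so this sphere is its component through $z$.\eop

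\section{Proof of theorem 2}
We shall use the following theorem of Escobales \cite{Es} and Ranjan \cite{R}. {\it If the fibres of a Riemannian submersion from the unit sphere $S^{n-1}$ are great $(k-1)$-spheres, with $1<k<n$, then an orthogonal map carries them to the fibres of one of the Hopf fibrations $S^{2m-1}\to\CP^{m-1}$, $S^{4m-1}\to\HP^{m-1}$, $S^{15}\to S^8$.}

\subsection{The simply connected case}
Let $M$ be simply connected, and suppose that $\E$ contains a non-constant function. As $\E$ contains the constants, we can normalise this function to have minimum $0$ and maximum $1$. Theorem 3 then provides an idempotent. The next three lemmas apply to any idempotent $e$, with the notation of section 2.

\begin{lemma}
If $k=1$ on all of $N$, then $M$ is isometric to $S^n(1)$.
\end{lemma}

\pf{Proof} Here $T^*N=Z_0\oplus Z_1$, so $(\phi_0,\phi_1):N\to D_0\times D_1$ is a local diffeomorphism. By lemma 2, locally on $M^\circ$,
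$$g=dr^2+\cos^2r\;g_{D_0}+\sin^2r\;g_{D_1}.$$
The maps (\ref{sub}) are local isometries, so $D_0$ and $D_1$ are locally unit spheres, possibly of dimension $0$. The displayed metric is then that of the unit sphere, written as the join of two complementary great spheres. So $K=1$ on $M^\circ$, and on $M$ by continuity.\eop

\begin{lemma}
If $k\geq2$ and $D_0$ is a point, then $M$ is isometric to $S^n(4)$, or to one of $\CP^m$, $\HP^m$ ($m\geq2$), $\OP^2$ with the symmetric metric of curvature $1\leq K\leq4$.
\end{lemma}

\pf{Proof} Let $D_0=\{x\}$. Then $N=\Sigma_x=U_xM$, and $Q_0$ is dual to its round metric $can$. This metric identifies $Z_1$ with $W^\perp$ and $L$ with $W$. By lemma 2 and proposition 1(2),
\begin{equation}\label{polar}
g=dr^2+\sin^2r\;can|_{W^\perp}+\sin^2r\cos^2r\;can|_W\qquad\mbox{on }M^\circ .
\end{equation}
If $k=n$, this metric has constant curvature $4$.

Let $k<n$. The fibres of the Riemannian submersion $\phi_1:U_xM\to D_1$ are the connected sets $\Sigma_y$, and they are great $(k-1)$-spheres by proposition 1(3). By the theorem quoted above, $W$ is the vertical distribution of a Hopf fibration. Then (\ref{polar}) is the metric of the corresponding projective space in geodesic polar coordinates.

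In either case the curvature tensor is parallel on $M^\circ$, hence on $M$. So $M$ is a simply connected symmetric space. It has an open set isometric to an open set of the model, and is therefore isometric to the model.\eop

\begin{lemma}
If $k\geq2$, then for each $x\in D_0$ there is an idempotent whose zero set is $\{x\}$.
\end{lemma}

\pf{Proof} Since $D_0$ is connected, we may assume $\dim D_0>0$. By (\ref{codim}), $D_1$ has codimension at least $3$. So $M\setminus D_1$ is simply connected, and by lemma 1 so is $D_0$. For each $y\in D_1$ the fibre bundle $\phi_0:\Sigma_y\to D_0$ has connected total space, and hence connected fibres. By proposition 1(3), its fibre over $x$ is the unit sphere of a linear subspace $E_y\subset\nu_yD_1$. Let $q_y(v)$ be the squared length of the orthogonal projection of $v\in\nu_yD_1$ to $E_y$.

In a Riemannian submersion of compact manifolds, the distance from a point to a fibre equals the distance between their images. Thus the intrinsic distance $d_{D_0}(x,\cdot)$ is at most $\pi/2$, and the function $h=\cos^2d_{D_0}(x,\cdot)$ satisfies
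$$h(\phi_0(z))=q_y(z)\qquad\mbox{for all }y\in D_1,\ z\in\Sigma_y .$$
For one fixed $y$, this shows that $h$ is smooth. It then shows that the quadratic form $q_y$ depends smoothly on $y$.

Define $f(r,z)=\cos^2r\;h(\phi_0(z))$ on $M^\circ$. In the two disc bundles of lemma 1,
\begin{align*}
f(\exp v)&=\cos^2|v|\;h(x')&&\mbox{for }v\in\nu_{x'}D_0,\\
f(\exp v)&=\frac{\sin^2|v|}{|v|^2}\,q_y(v)&&\mbox{for }v\in\nu_yD_1 .
\end{align*}
So $f$ extends smoothly to $M$. It has minimum $0$ and maximum $1$, and $f^{-1}(1)=\{x\}$.

We verify that $f\in\E$ by means of (\ref{cone}). On the cone over $M^\circ$ put $s_0=\rho\sin r$ and $s_1=\rho\cos r$, with momenta $p_0$ and $p_1$. By lemma 2,
$$\widehat H=H_0+H_1,\qquad H_i=\frac12\Big(p_i^2+\frac{Q_i}{s_i^2}\Big),\qquad\{H_0,H_1\}=0 .$$
Hence $X=Y_0+Y_1$, where the Hamiltonian vector fields $Y_i$ of $H_i$ commute. Also
$$\hat f=s_1^2\,h(\phi_0(z))=q_y(s_1z),\qquad y=\phi_1(z).$$
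The flow of $Y_0$ fixes $s_1$ and $\phi_0(z)$. So $Y_0\hat f=0$, and $X^3\hat f=Y_1^3\hat f$. The flow of $Y_1$ fixes $y$, and $H_1$ is the Euclidean kinetic energy of $\nu_yD_1$ in the polar coordinates $(s_1,z)$. So under this flow the vector $s_1z$ moves with constant velocity in $\nu_yD_1$. Since $q_y$ is quadratic, $Y_1^3\hat f=0$. Thus $X^3\hat f=0$ over $M^\circ$, and everywhere by continuity.

Theorem 3(3) now gives an idempotent $e'$ that equals $1$ only at $x$. The idempotent $1-e'$ has the required zero set.\eop

If lemma 3 does not apply to our first idempotent, then $k\geq2$ on the connected manifold $N$, and lemma 5 gives a second idempotent for which $D_0$ is a point. For the second one $N$ is a sphere of dimension $n-1\geq1$, so $k$ is constant, and lemma 3 or lemma 4 applies. Hence $M$ is isometric to $S^n(1)$, $S^n(4)$, $\CP^m$, $\HP^m$ or $\OP^2$.

\subsection{The quotients}
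In general write $M=\widetilde M/\Gamma$, with $\widetilde M$ the universal cover. Then $\E(M)$ is the space of $\Gamma$-invariant elements of $\E(\widetilde M)$. It remains to decide, for each $\widetilde M$ found above, which free isometric actions fix a non-constant element.

\pf{The case $S^n(1)$} The restrictions of the quadratic forms on $\R^{n+1}$ lie in $\E$, and they exhaust $\E$ by theorem 3(1). The group $\Gamma$ fixes a non-constant one exactly when it commutes with a non-scalar symmetric matrix, that is, when it acts reducibly. This gives (d).

\pf{The case $S^n(4)$} The linear functions lie in $\E$. Let $f\in\E$ be non-constant, with a maximum at $x$. All geodesics from $x$ meet at time $\pi/2$, so by (\ref{jet}) $\nabla^2f(u,u)$ is constant on $U_xM$. Hence $f=f(x)-c\sin^2d(x,\cdot)$ with $c>0$, and $x$ is the only maximum. A group that fixes $f$ fixes $x$, and is trivial if it acts freely. This gives (a).

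\pf{The projective spaces} Geodesics of $\CP^m$ and $\HP^m$ lift to horizontal great circles of the unit sphere, so $|z_0|^2/|z|^2$ lies in $\E$. In the normalisation of the introduction, $\OP^2$ has $\lambda_1=12$ and $Ric=9$. It attains Ros's bound, and so its first eigenfunctions lie in $\E$ (see \cite{AR}, or lemma 6 below).

The isometry groups of $\HP^m$ ($m\geq2$) and $\OP^2$ are connected \cite{Wo}, and the Euler characteristics are positive. So every isometry has a fixed point, and $\Gamma$ is trivial.

An isometry of $\CP^m$ is induced by a unitary or an antiunitary map, and in the first case it has a fixed point. A non-trivial $\Gamma$ therefore has order two, and is generated by an antiunitary map $J$ whose square is a scalar. This scalar commutes with $J$, so it is $\pm1$. If $J^2=1$ there are fixed points. If $J^2=-1$, then $m$ is odd and $J$ induces $\tau$ in a suitable unitary basis. The action of $\tau$ is free, and for $m\geq3$ it fixes the non-constant element $(|z_0|^2+|z_1|^2)/|z|^2$ of $\E$. This gives (b) and (c).

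\medskip
Multiplying the metric by $4$ again, we obtain theorem 2.\eop

\section{Proof of theorem 1}
We return to the normalisation of the introduction. A $P_{2\pi}$-manifold has diameter at most $\pi$ and so is compact. The next lemma is the argument of Ros \cite{AR}, which we include for completeness.

\begin{lemma}
For every smooth function $f$ on a $P_{2\pi}$-manifold,
$$\mathcal D(f):=\int_M\Big(3(\Delta f)^2-2Ric_M(\nabla f,\nabla f)-(n+2)|\nabla f|^2\Big)\geq0,$$
with equality if and only if $f$ satisfies (\ref{main}).
\end{lemma}

\pf{Proof} Put $\psi_u=f\circ\gamma_u$. The function $\psi_u'$ is $2\pi$-periodic with mean zero. By Wirtinger's inequality, $\int_0^{2\pi}\big((\psi_u'')^2-(\psi_u')^2\big)\,dt\geq0$, with equality exactly when $\psi_u$ has the form (\ref{main}). This integral is continuous in $u$, and the geodesic flow preserves the Liouville measure. Hence
$$\int_{UM}\big(\nabla^2f(u,u)^2-df(u)^2\big)\geq0,$$
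with equality exactly when (\ref{main}) holds for all $u$. The mean of the integrand over $U_xM$ is
$$\frac{(\Delta f)^2+2|\nabla^2f|^2}{n(n+2)}-\frac{|\nabla f|^2}n .$$
The lemma now follows from Bochner's formula
$\int|\nabla^2f|^2=\int\big((\Delta f)^2-Ric_M(\nabla f,\nabla f)\big)$.\eop

For an eigenfunction $f$ with eigenvalue $\lambda>0$ the lemma reads
\begin{equation}\label{D}
\mathcal D(f)=\big(3\lambda-2l(f)-n-2\big)\int_M|\nabla f|^2\geq0 .
\end{equation}

\pf{Proof of 1} The spaces in (a), (b) and (c) are $P_{2\pi}$-manifolds, and so are those in (d) with $-Id\in\Gamma$. Conversely, let $S^n(\frac14)/\Gamma$ be a $P_{2\pi}$-manifold. A geodesic of length $2\pi$ in $S^n(\frac14)$ joins a point $x$ to $-x$, so each $x$ is sent to $-x$ by some element of $\Gamma$. The $(-1)$-eigenspaces of the finitely many elements of $\Gamma$ thus cover $\R^{n+1}$. One of them must be the whole space, so $-Id\in\Gamma$. Hence the spaces in part 1 are exactly the $P_{2\pi}$-manifolds among (a)--(d).

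Let $M$ be one of these spaces, with Einstein constant $l_0$. By theorem 2 it carries a non-constant solution $f$ of (\ref{main}). If $f_j$ is the component of $f$ in the $\lambda_j$-eigenspace, then
$$0=\mathcal D(f)=\sum_{j\geq1}\lambda_j\,(3\lambda_j-2l_0-n-2)\int_Mf_j^2 .$$
The factors in parentheses are non-negative by (\ref{D}) and strictly increase with $j$. Some $f_j$ is non-zero, so the first factor vanishes. Thus $\lambda_1=\frac13(2l_0+n+2)$.

Now let $M$ be any $P_{2\pi}$-manifold with $Ric_M\geq l$ and $\lambda_1=\frac13(2l+n+2)$. A first eigenfunction $f$ has $l(f)\geq l$, so $\mathcal D(f)=0$ by (\ref{D}). By lemma 6 and theorem 2, $M$ is one of the spaces above. Comparing the two expressions for $\lambda_1$ gives $l=l_0$.

\pf{Proof of 2} Let $\sigma$ be a non-trivial deck transformation, and let $x$ minimise $d(x,\sigma x)$ on $\widetilde M$. A shortest geodesic from $x$ to $\sigma x$ projects to a closed geodesic of $M$. In case (c) its length is at most $\pi$. In case (d) its length is less than $2\pi$ unless $\sigma=-Id$. This leaves (a), (b) and $\RP^n=S^n(\frac14)/\{\pm Id\}$. These are the CROSSes of diameter $\pi$, and all their geodesics have least period $2\pi$.

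\pf{Proof of 3} The inequality is (\ref{D}). In the case of equality $\mathcal D(f)=0$, so by lemma 6 and theorem 2, $M$ is one of the spaces in part 1. Then $l(f)=l_0$ and $\lambda=\frac13(2l_0+n+2)=\lambda_1$.\eop

\pf{Remark} The spaces $S^3(\frac14)/\{\pm1,\pm i\}$ and $\CP^3/\tau$ attain Ros's bound. So parts 1(b) and 2 of Theorem 1 in the preprint version of \cite{RS1}, which would exclude them, require the absence of shorter closed geodesics. The journal version already weakens part 1(b).

\pf{Remark} Theorem 2 has no local version. For $q>0$ consider the metric
$$dr^2+\Big(\frac1{\sin^2r}+\frac q{\cos^2r}\Big)^{-1}d\theta^2,\qquad0<r<\frac\pi2 .$$
The computation in lemma 2, read backwards, shows that $f=\sin^2r$ satisfies $f'''+4f'=0$ along all its unit speed geodesics. The curvature tends to $1+3q$ at one end and to $1+3/q$ at the other, so the metric is not locally symmetric for $q\neq1$. In the complete case such metrics are ruled out by proposition 1(2).

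\pf{Remark} One may ask whether the universal cover must still be a CROSS when (\ref{main}) is replaced by a trigonometric polynomial of a fixed higher degree. We have not proved this, and lemma 2 is special to degree one. The question appears to be related to that of Zoll manifolds with entire Grauert tubes, for which see \cite{So}.

\end{document}
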